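\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cok}{\mathfrak{cok}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tTr}{\widetilde{\mathrm{Tr}}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\val}{val}
\newcommand{\tetra}{%
\draw (0,0)--(1,0)--(1,1)--(0,1)--(0,0)--(1,1) (0,1)--(1,0);
\fill (0,0) circle (2pt) (1,0) circle (2pt)
      (1,1) circle (2pt) (0,1) circle (2pt);}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Two traces and the Johnson cokernel]
{A short proof that two traces detect the Johnson cokernel in degree $6$}
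\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuno and Sato found a presentation of the target of Conant's $2$-loop trace,
and proved that this trace and the Enomoto--Satoh trace are stably jointly
injective on the Johnson cokernel in degree $6$. We give short proofs of both
theorems. The relations defining Conant's spaces come from the kernel of the
operator that makes a dotted edge solid. This reduces the degree $6$ theorem to
a check on the tetrahedron with two hairs. No table of multiplicities or
machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Johnson cokernel and Conant's traces}

Fix a symplectic $\Q$-vector space $H$ of dimension $2g$. The symplectic
derivations of positive degree of the free Lie algebra on $H$ form a graded Lie
algebra $\h=\bigoplus_{n\ge1}\h(n)$, which receives the Johnson homomorphism of
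a surface of genus $g$ with one boundary component \cite{Mor93}. Hain
\cite{Hai97} identified the image with the subalgebra $\m$ generated by $\h(1)$.
The Johnson cokernel in degree $n$ is therefore $\cok(n)=\h(n)/\m(n)$.

Building on \cite{CKV13}, Conant \cite{Con16} constructed trace maps
\[
\tTr_r\colon \cok(n)\to\tOm_{r,n+2-2r}\qquad(1\le r\le n/2+1)
\]
into spaces of graphs with $r$ loops and $n+2-2r$ hairs, and showed that they
are jointly injective for $g\gg n$. The first is the Enomoto--Satoh trace
\cite{ES14}. It suffices by itself for $n\le5$, but not for $n=6$. The second
was studied by Kuno and Sato \cite{KS25}, whose two main theorems we reprove.

\subsection{Main results}

\subsubsection{Presentation of the $2$-loop space}

Put $\tOm_2=\bigoplus_m\tOm_{2,m}$, and let $\cT$ be the tensor algebra on $H$.
For words $t,u,v,w$ in elements of $H$, set
\[
\Theta(t,u,v,w)=\
\begin{tikzpicture}[baseline=-3pt,scale=0.55,thick]
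\draw (0,-1.2)--(0,1.2);
\draw (-4,0.7)--(-4,1.2)--(4,1.2)--(4,0.7);
\draw (-4,-0.7)--(-4,-1.2)--(4,-1.2)--(4,-0.7);
\draw[dotted,->] (-4,-0.7)--(-4,0.7);
\draw[dotted,->] (4,-0.7)--(4,0.7);
\foreach \x/\lab in {-3.2/t_1,-0.8/t_i,0.8/u_1,3.2/u_j}
  \draw (\x,-1.2)--(\x,-1.7) node[below]{$\lab$};
\foreach \x/\lab in {-3.2/v_k,-0.8/v_1,0.8/w_l,3.2/w_1}
  \draw (\x,1.2)--(\x,1.7) node[above]{$\lab$};
\foreach \x in {-2,2}
  {\node at (\x,1.7){$\cdots$}; \node at (\x,-1.7){$\cdots$};}
\end{tikzpicture}\ .
\]
Both dotted edges point upward, and the vertices are oriented by the plane. Read
counterclockwise from the lower left, the hairs spell $t,u,w,v$.

\begin{theorem}[{\cite[Theorem 1.1]{KS25}}]\label{thm:pres}
The space $\tOm_2$ has a presentation with generators $\Theta(t,u,v,w)$, for
$t,u,v,w\in\cT$, and the following relations, in which $a\in H$:
\begin{enumerate}
\item[(i)] $\Theta$ is linear in each argument;
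\item[(ii)] $\Theta(t,u,v,w)=\Theta(\bar v,\bar w,\bar t,\bar u)
=\Theta(\bar u,\bar t,\bar w,\bar v)$;
\item[(iii)] $\Theta(t,u,v,wa)-\Theta(t,u,av,w)
=\Theta(t,au,v,w)-\Theta(ta,u,v,w)$;
\item[(iv)] $\Theta(t,u,v,w)+\Theta(\overline{t'},t''u,\overline{v'},wv'')
+\Theta(tu'',\overline{u'},w''v,\overline{w'})=0$.
\end{enumerate}
\end{theorem}

\subsubsection{Injectivity in degree $6$}

\begin{theorem}[{\cite[Theorem 1.2]{KS25}}]\label{thm:main}
For all sufficiently large $g$, the map
\[
\tTr_1\oplus\tTr_2\colon\cok(6)\to\tOm_{1,6}\oplus\tOm_{2,4}
\]
is injective.
\end{theorem}

We show directly, for every $g$, that $\tTr_3$ and $\tTr_4$ vanish on each element
of $\h(6)$ killed by $\tTr_1$ and $\tTr_2$. The obstruction is a combination of
simple graphs with four vertices and six edges, and the only such graph is the
tetrahedron. Apart from textbook facts, the one result used without proof is
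Conant's joint injectivity, Theorem~\ref{thm:conant} below.

\subsubsection{Relation to earlier work}

The proof of Theorem~\ref{thm:main} in \cite{KS25} starts from the computation by
Morita, Sakasai and Suzuki of the kernel of $\tTr_1$ on $\cok(6)$, which is
$[1^4]_\Sp+[1^2]_\Sp+[0]_\Sp$. It then constructs a functional on $\tOm_{2,4}$,
using the multiplicities in \cite{MSS15} and a list of $22$ diagrams, and
evaluates it on explicit elements. We use none of this, and we do not recover the
decomposition of that kernel.

The work closest to ours is that of Naef and Willwacher \cite{NW26}. They define
higher Enomoto--Satoh traces as the successive obstructions to extending a tree
to a cocycle in the graph complex of \cite{FNW23}, and equations
\eqref{eq:x1} and \eqref{eq:x2} below are theirs. In \cite[Section 3.4]{NW26} they
find that their first two traces detect $\cok(6)$. This rests on the stable
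cohomology theorem of \cite{FNW23} and on tables of graph cohomology computed by
Brun and Willwacher. Their second trace is a secondary operation with a different
target, and it is not compared there with $\tTr_2$.

What we add is the description of Conant's relations as a kernel
(Proposition~\ref{prop:kernel}), the resulting passage between the two kinds of
traces, and a short check by hand in place of the tables (Lemma~\ref{lem:K4}).
The same description replaces the case analysis in the original proof of
Theorem~\ref{thm:pres}. Other borrowed ideas are credited where they appear.

\subsection{Organization}

Section~\ref{sec:graphs} recalls Conant's spaces and proves
Proposition~\ref{prop:kernel}. Theorem~\ref{thm:pres} is proved in
Section~\ref{sec:two} and Theorem~\ref{thm:main} in Section~\ref{sec:six}. These
two sections are independent of each other.

\subsection{Notation}

\begin{itemize}
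\item Vector spaces are over $\Q$, and $(a\cdot b)$ is the symplectic form.
\item The Hopf algebra $\cT$ has $H$ primitive. Its coproduct is written
$u\mapsto u'\otimes u''$, and its antipode is
$\overline{u_1\cdots u_j}=(-1)^ju_j\cdots u_1$.
\item A \emph{loop} is an edge whose two ends are at the same vertex.
\end{itemize}

\section{Graph complexes and the Johnson cokernel}\label{sec:graphs}

\subsection{Conant's spaces}

A \emph{Jacobi tree} of degree $n$ is a unitrivalent tree with $n$ trivalent
vertices, each carrying a cyclic order. Join $2r$ of its leaves in pairs by
directed dotted edges, and color the other leaves, called \emph{hairs}, by
elements of $H$. These objects span $C_{1,r}\cH(n)$. The relations are AS, IHX,
linearity in each color, and a change of sign when a dotted edge is reversed. We
put $C_1\cH(n)=\bigoplus_rC_{1,r}\cH(n)$, and identify $\h(n)$ with
$C_{1,0}\cH(n)$ as usual.

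The map $\Tr_r\colon\h(n)\to C_{1,r}\cH(n)$ is the sum over all sets of $r$
disjoint pairs of hairs. A pair colored $a,b$ is replaced by a dotted edge from
the first to the second, with coefficient $(a\cdot b)$.

Let $X$ consist of $n$ ordered tripods $Y_1,\dots,Y_n$, whose leaves are colored
or joined by dotted edges. Direct the edges between distinct tripods towards the
larger index, and let $E_i$ be the set of edges from $Y_1\cup\dots\cup Y_{i-1}$
to $Y_i$. Conant's iterated bracket is
\[
\beta^{n-1}(X)=\sum_{e_2\in E_2,\,\dots,\,e_n\in E_n}X(e_2,\dots,e_n)
\ \in C_1\cH(n),
\]
where $X(e_2,\dots,e_n)$ is obtained by making $e_2,\dots,e_n$ solid. Let
$B(n)=\bigoplus_rB_r(n)$ be the span of these elements. By definition
$\tOm_{r,n+2-2r}=C_{1,r}\cH(n)/B_r(n)$, and $\tTr_r$ is $\Tr_r$ followed by the
quotient map. The following is part of \cite[Theorem 2.1]{Con16} and its proof.

\begin{theorem}[Conant]\label{thm:conant}
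Each $\tTr_r$ vanishes on $\m(n)$. If $g\gg n$, then an element of $\h(n)$ killed
by all the $\tTr_r$ lies in $\m(n)$.
\end{theorem}

\subsection{Graphs with solid and dotted edges}

From now on, a \emph{graph} is finite and all its vertices have valence at least
$3$. Each half-edge is a hair colored by an element of $H$, or half of a
\emph{solid} edge, or half of a \emph{dotted} edge. Edges are undirected, and the
solid edges must connect all the vertices. An \emph{orientation} is an ordering
of the solid edges and the hairs, written as a wedge product.

Let $\G$ be spanned by the isomorphism classes of oriented graphs, subject to
three rules. A graph is linear in each color, an odd reordering changes its sign,
and a graph with a solid loop is zero. A graph with two parallel solid edges is
then zero as well, since exchanging them is an odd automorphism.

The \emph{degree} of a graph is $n=\sum_v(\val v-2)$. We fix $n$, and let
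$\G^{s,k}$ be spanned by the graphs for which the solid subgraph has first Betti
number $s$ and $\sum_v(\val v-3)=k$. Such a graph has
\begin{equation}\label{eq:count}
n-k\ \text{ vertices}\qquad\text{and}\qquad n-k-1+s\ \text{ solid edges}.
\end{equation}
We use four operators on a graph with orientation $o$.
\begin{itemize}
\item $\delta\colon\G^{s,k}\to\G^{s,k-1}$ is the sum over all ways of splitting a
vertex into two vertices of valence at least $3$, joined by a new solid edge $e$.
The new orientation is $e\wedge o$.
\item $\mu\colon\G^{s,k}\to\G^{s+1,k}$ is the sum over all ways of making one dotted
edge $e$ solid. The new orientation is $e\wedge o$.
\item $T\colon\G^{s,k}\to\G^{s,k}$ is the sum over all pairs of hairs $h,h'$, with
colors $a,b$, of $(a\cdot b)$ times the graph in which they are joined into a
dotted edge. If $o=h\wedge h'\wedge o'$, the new orientation is $o'$.
\item $\gamma\colon\G^{s,k}\to\G^{s+1,k}$ is defined like $T$, except that the new
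edge $e$ is solid and the new orientation is $e\wedge o'$.
\end{itemize}
They respect the rule on solid loops, because a splitting either keeps such a loop
or produces parallel solid edges. They satisfy
\begin{gather*}
\delta^2=\mu^2=\gamma^2=\delta\mu+\mu\delta=\delta\gamma+\gamma\delta=0,\\
\delta T=T\delta,\qquad \gamma T=T\gamma,\qquad \mu T=T\mu+\gamma .
\end{gather*}
In the first line, each term arises twice, with the two new solid edges in
opposite orders. In the second, $T$ only deletes an even part of the orientation,
and $\gamma$ collects the terms in which $\mu$ acts on the edge just made by $T$.
If $x$ has no dotted edges, then $\mu x=0$, and so
\begin{equation}\label{eq:exp}
\mu\,\frac{T^r}{r!}x=\frac{T^{r-1}}{(r-1)!}\gamma x\quad(r\ge1),\qquad
\mu\exp(T)x=\exp(T)\gamma x .
\end{equation}
The graphs without dotted edges, with differential $\delta+\gamma$, form the
complex $\mathsf{GC}_{(g),1}$ of \cite{FNW23}. Graphs with two kinds of edges also
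appear there, and the use of $\exp(T)$ as a chain map comes from \cite{CKV13}.

The next lemma is the standard comparison of sign conventions; see \cite{CV03}.

\begin{lemma}\label{lem:signs}
There is an isomorphism $C_1\cH(n)\cong\G^{0,0}/\delta\G^{0,1}$ under which $\Tr_r$
is induced by $T^r/r!$. It gives $X(e_2,\dots,e_n)$ the orientation
$e_n\wedge\dots\wedge e_2\wedge o$, where $o$ is a signed ordering of the hairs
that depends only on $X$.
\end{lemma}

\begin{proof}
We assign to each Jacobi tree a wedge product of all its edges, which are odd in
number. A tripod with cyclic order $(h_1,h_2,h_3)$ gets $h_1\wedge h_2\wedge h_3$.
When leaves $h,h'$ of two trees are joined into an edge $e$, we use the rule
\begin{equation}\label{eq:join}
(h\wedge o)\wedge(h'\wedge o')=h\wedge h'\wedge o\wedge o'
\ \longmapsto\ e\wedge o\wedge o'.
\end{equation}
As $o$ and $o'$ are even, this is symmetric in the two trees, and it amounts to
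substituting the odd word $e\wedge o'$ for the letter $h$. Substitutions for
different letters commute, so the order of the joinings does not matter. For each
dotted edge from $h$ to $h'$, we move $h\wedge h'$ to the front and delete it.

The AS relation and the reversal of dotted edges now become the sign rule in
$\G^{0,0}$. Joining the tripods $(h_1,h_2,h)$ and $(h',h_3,h_4)$ gives
$e\wedge h_1\wedge h_2\wedge h_3\wedge h_4$, which is invariant under cyclic
permutations of $h_1,h_2,h_3$. Hence the IHX relations are the images under
$\delta$ of the graphs in $\G^{0,1}$. The claim about $\Tr_r$ is immediate. For the
last claim, multiply the words of $Y_1,\dots,Y_n$ and delete the pairs
$h\wedge h'$ of all the dotted edges of $X$. This leaves $o$, and
\eqref{eq:join} puts $e_2,\dots,e_n$ in front one after another.
\end{proof}

\subsection{Conant's relations as a kernel}

Let $\Gamma$ be any finite multigraph, with $N\ge1$ vertices and edge set $E$. In
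the exterior algebra on $E$, let $S^s(\Gamma)$ be spanned by the monomials whose
edges form a connected spanning subgraph with $N-1+s$ edges. Left multiplication
by $\mu=\sum_{e\in E}e$ makes $S(\Gamma)$ a complex. Its zeroth cohomology is
$K(\Gamma)=\Ker(\mu|S^0(\Gamma))$. Given an ordering $v_1,\dots,v_N$ of the
vertices, let $\sigma_i$ be the sum of the edges between $v_i$ and
$\{v_1,\dots,v_{i-1}\}$.

\begin{lemma}\label{lem:span}
We have $H^s(S(\Gamma))=0$ for $s>0$. If $\Gamma$ has no loops, then $K(\Gamma)$ is
spanned by the products $\sigma_N\wedge\dots\wedge\sigma_2$, taken over the
orderings with any prescribed first vertex $v_1$.
\end{lemma}

The vanishing is proved in dual form in \cite{FNW23}, by the same induction. Both
statements belong to the classical theory of matroid complexes \cite{Bj92}.

\begin{proof}
If $\Gamma$ has a loop, the interior product with that loop is a contracting
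homotopy, so all cohomology vanishes, including $K(\Gamma)$. Assume there are no
loops. Then $\mu=\sigma_2+\dots+\sigma_N$, so the products lie in $K(\Gamma)$.

We induct on $|E|$. If no edge meets $v_1$, then either $N=1$ or $S(\Gamma)=0$, and
the claims are trivial. Otherwise, choose an edge $e$ from $v_1$ to a vertex $w$.
The exact sequence of complexes
\[
0\to S(\Gamma/e)\xrightarrow{\ \wedge e\ }S(\Gamma)
\xrightarrow{\ e\mapsto0\ }S(\Gamma\setminus e)\to0
\]
gives the vanishing, and an exact sequence
$K(\Gamma/e)\to K(\Gamma)\to K(\Gamma\setminus e)$. Each product for
$\Gamma\setminus e$ is the image of the product for $\Gamma$ with the same ordering.
If $e$ has a parallel edge, then $\Gamma/e$ has a loop and $K(\Gamma/e)=0$. If not,
the products for $\Gamma/e$ that start at the merged vertex map to the products
for $\Gamma$ with $v_2=w$. So the products span $K(\Gamma)$.
\end{proof}

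The \emph{shape} of a graph is obtained by forgetting the colors, the orientation,
and the distinction between solid and dotted. For a shape $\Gamma$, let
$\Gamma^\circ$ be the multigraph left after deleting hairs and loops.

\begin{proposition}\label{prop:kernel}\leavevmode
\begin{enumerate}
\item For $s\ge1$, we have $\Ker(\mu|\G^{s,k})=\mu\G^{s-1,k}$.
\item $B(n)$ is the image of $\Ker(\mu|\G^{0,0})$ in $C_1\cH(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $(\G,\mu)$ is a direct sum over shapes. The summand of a shape $\Gamma$
with $m$ hairs is the space of $\mathrm{Aut}(\Gamma)$-coinvariants of
$S(\Gamma^\circ)\otimes H^{\otimes m}$, where the hairs are permuted with signs.
Coinvariants of a finite group are exact over $\Q$, so Lemma~\ref{lem:span} gives
(1). It also shows that $\Ker(\mu|\G^{0,0})$ is spanned by the products
$\sigma_n\wedge\dots\wedge\sigma_2\wedge o$ for trivalent shapes with ordered
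vertices and colored hairs. By Lemma~\ref{lem:signs}, these represent exactly the
elements $\pm\beta^{n-1}(X)$ with $X$ connected. For disconnected $X$ we have
$\beta^{n-1}(X)=0$.
\end{proof}

\section{Presentation of the $2$-loop space}\label{sec:two}

In this section we sum over all degrees, so that $\tOm_2=C_{1,2}\cH/B_2$.

\subsection{Presentation of $C_{1,2}\cH$}

For a word $x$, let $\Theta_x(t,u,v,w)$ be $\Theta(t,u,v,w)$ with extra hairs on the
left side of the middle edge, spelling $x$ from top to bottom. For $a\in H$, the
IHX relations at the two ends of that edge read
\begin{equation}\label{eq:push}
\begin{aligned}
\Theta_{ax}(t,u,v,w)&=\Theta_x(t,u,v,wa)-\Theta_x(t,u,av,w),\\
\Theta_{xa}(t,u,v,w)&=\Theta_x(t,au,v,w)-\Theta_x(ta,u,v,w).
\end{aligned}
\end{equation}
Taking $x=1$ gives (iii). The next lemma is in the spirit of the Hopf-algebraic
description of hairy graphs in \cite{CK16}.

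\begin{lemma}\label{lem:C12}
The space $C_{1,2}\cH$ is presented by the generators $\Theta(t,u,v,w)$ and the
relations {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $L$ be spanned by Jacobi trees with four leaves labeled $1,2,3,4$ and the rest
colored, modulo AS, IHX and multilinearity. Adding dotted edges $1\to2$ and
$3\to4$ identifies $C_{1,2}\cH$ with the sign-twisted coinvariants of $L$ under
$D=\langle(12),(34),(13)(24)\rangle$. Cut the dotted edges of $\Theta(t,u,v,w)$, and
label the ends of the legs carrying $t,v,u,w$ by $1,2,3,4$. These trees satisfy
(iii). Let $L_0$ be their span.

Rooting at the leaf $2$ identifies $L$ with the part of the free Lie algebra on
$H\oplus\langle z_1,z_3,z_4\rangle$ that has degree one in each $z_i$. By the
elimination theorem \cite[Ch.~II, \S2.9]{Bou}, the ideal generated by the $z_i$ is
the free Lie algebra on $\bigoplus_i\cT z_i$, where $\cT$ acts by the adjoint
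action and $\cT z_i\cong\cT$. Therefore
\[
L=[\cT z_4,[\cT z_1,\cT z_3]]\oplus[\cT z_3,[\cT z_1,\cT z_4]],
\]
and each summand is a copy of $\cT^{\otimes3}$. The first consists of the trees with
$v=1$. Since (iii) removes the letters of $v$ one at a time, this summand is $L_0$,
and $L_0\cong\cT^{\otimes4}/\text{(iii)}$. The second summand is $(34)L_0$.

Thus $L$ is induced from the action on $L_0$ of the index two subgroup
$D_0=\langle(12)(34),(13)(24)\rangle$, and $C_{1,2}\cH$ is the space of
$D_0$-coinvariants of $L_0$. The two generators of $D_0$ reflect the picture in the
horizontal and vertical axes. By AS, they impose exactly (ii).
\end{proof}

\subsection{Triangle relations}

Join two Jacobi trees $Y'$ and $Y''$ by three dotted edges $e_1,e_2,e_3$ directed
towards $Y''$, and color the remaining leaves. We call the sum of the three graphs
obtained by making one $e_i$ solid a \emph{triangle}. This is the relation (GC3)
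of \cite{KS25}. By \eqref{eq:join}, a triangle has the form
$(e_1+e_2+e_3)\wedge o$, so it is killed by $\mu$ and lies in $B_2$.

\begin{lemma}\label{lem:tri}
The triangles span $B_2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:kernel} and its proof, it suffices to treat an element $z$
given by a trivalent shape $\Gamma$ with first Betti number $2$, a coloring of its
hairs, and some $\xi\in K(\Gamma^\circ)$. After removing the hanging trees and
hairs, $\Gamma$ is a subdivided theta graph or a subdivided dumbbell.

{\em Step 1: theta graphs.} Let $A_1,A_2,A_3$ be the sets of edges on the three
arcs. A spanning tree omits two edges from different arcs, and a connected
spanning subgraph with one cycle omits one edge from one arc. Index the monomials
by the omitted edges, taking interior products with the product of all edges.
Then $\mu\colon S^0\to S^1$ becomes the boundary map from edges to vertices in the
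simplicial join $A_1*A_2*A_3$. A join of three nonempty sets is simply connected.
So $\xi$ is a combination of boundaries of $2$-simplices $\{e_1,e_2,e_3\}$, and these
give triangles.

{\em Step 2: dumbbells.} We induct on the number of edges in the handle. Let $e$ be
its first edge. As $e$ is a bridge, $\xi=e\wedge\bar\xi$ with
$\bar\xi\in K(\Gamma^\circ/e)$. This gives $\bar z\in\G^{0,1}$ with $\mu\bar z=0$ and
$\delta\bar z=z+z'$, where $z'$ comes from the other two splittings of the
$4$-valent vertex. Hence $z=-z'$ in $C_{1,2}\cH$, and $\mu z'=0$. The shapes in $z'$
are theta graphs if the handle is just $e$, and dumbbells with a shorter handle
otherwise. Step~1 or the induction hypothesis applies to each of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pres}}

It remains to write the triangles in terms of $\Theta$, which we do as in
\cite[Section 3.4]{KS25}. By IHX and AS, we may assume that $Y'$ and $Y''$ are
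tripods with rows of hairs on their two outer legs only. The term with the middle
edge solid is then some $\Theta(t,u,v,w)$, and all $t,u,v,w$ occur.

In the term with the left edge solid, redraw the left arc in the middle. This
reverses two cyclic orders, so there is no sign, and repeated use of
\eqref{eq:push} gives
\[
\Theta_{vt}(1,u,1,w)=\Theta(\overline{t'},t''u,\overline{v'},wv'').
\]
The term with the right edge solid is, by reflection, the same expression for
$(\bar u,\bar t,\bar w,\bar v)$. By (ii) it equals
$\Theta(tu'',\overline{u'},w''v,\overline{w'})$. So the triangle is the left side of
(iv), and Lemmas~\ref{lem:C12} and~\ref{lem:tri} finish the proof. \qed

\section{The Johnson cokernel in degree $6$}\label{sec:six}

\subsection{Graphs with one solid cycle}

The following fact is well known; compare the computation of the tropical moduli
space $\Delta_{1,n}$ in \cite{CGP}.

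\begin{lemma}\label{lem:one}
If $z\in\G^{1,1}$ and $\delta z=0$, then $z\in\delta\G^{1,2}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_0+\delta_1$, where $\delta_0$ preserves the length of the solid
cycle and $\delta_1$ increases it. The length is bounded, so by treating the terms
with the shortest cycle first, it is enough to prove the lemma for $\delta_0$.

Call hairs and halves of dotted edges \emph{legs}. Each vertex $v$ of the cycle is
the root of a solid tree carrying a nonempty set of legs. Say that $v$ is
\emph{heavy} if there are at least two. The operator $\delta_0$ preserves the cycle
and these sets, and hence the number $\nu$ of heavy vertices. A graph with $\nu=0$
is trivalent, so $\nu\ge1$ on $\G^{1,1}$.

Let $v$ be heavy. If $v$ is trivalent, its third edge $e$ is solid, and we let
$\eta_v$ contract it, with $e\wedge o\mapsto o$. Otherwise we put $\eta_v=0$. Then
$\delta_0\eta_v+\eta_v\delta_0=\mathrm{id}$. Indeed, if $v$ is not trivalent, exactly
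one splitting makes it so, and $\eta_v$ undoes that splitting. If $v$ is trivalent,
one term of $\delta_0\eta_v$ restores $e$, and the others are the terms of
$\eta_v\delta_0$ with the opposite sign. Summing over the heavy vertices shows that
multiplication by $\nu$ is null-homotopic, which proves the claim.
\end{proof}

\subsection{Tetrahedra with two hairs}

\begin{lemma}\label{lem:K4}
Let $n=6$. If $z\in\G^{3,2}$ has no dotted edges and $\delta z=0$, then $z=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, a nonzero graph in $z$ has four vertices and six edges. It has
no loops or parallel edges, so it is the tetrahedron $K_4$. The valences add up to
$14$, so there are two hairs. They are at one vertex or at two, as in $P$ and $Q$:
\[
\begin{tikzpicture}[thick,scale=0.95]
\begin{scope}
\tetra
\draw (0,1)--(-0.3,1.4) node[above]{$a$} (0,1)--(0.3,1.4) node[above]{$b$};
\node at (0.5,-0.5){$P$};
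\end{scope}
\begin{scope}[xshift=3cm]
\tetra
\draw (0,1)--(0,1.4) node[above]{$a$} (1,1)--(1,1.4) node[above]{$b$};
\node at (0.5,-0.5){$Q$};
\end{scope}
\begin{scope}[xshift=6cm]
\tetra
\fill (0,1.4) circle (2pt);
\draw (0,1)--(0,1.4)--(-0.3,1.7) node[above]{$a$}
      (0,1.4)--(0.3,1.7) node[above]{$b$};
\node at (0.5,-0.5){$P'$};
\end{scope}
\begin{scope}[xshift=9cm]
\tetra
\fill (0.5,1) circle (2pt);
\draw (0.5,1)--(0.5,1.4) node[above]{$a$} (1,1)--(1,1.4) node[above]{$b$};
\node at (0.5,-0.5){$Q'$};
\end{scope}
\end{tikzpicture}
\]
A transposition of two vertices of $K_4$ exchanges two pairs of edges, so every
automorphism of $K_4$ is even on edges. Orient $P$ and $Q$ by a fixed ordering of
the edges followed by $a\wedge b$. Both are then alternating in $a,b$, and
$z=P(p)+Q(q)$ with $p,q\in\Lambda^2H$.

The only term with a bridge in $\delta P$ or $\delta Q$ is the graph $P'$, which
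occurs once, in $\delta P$. Its automorphisms are even on edges, so
$P'\colon\Lambda^2H\to\G$ is injective. Hence $p=0$.

Each term of $\delta Q$ moves one hair onto an adjacent edge. The two hairs end up
at adjacent vertices only when this is the edge between them. These terms of
$\delta Q(a\wedge b)$ add up to $Q'(a\otimes b-b\otimes a)$. The only nontrivial
automorphism of the shape $Q'$ exchanges the two lower vertices. It fixes the hairs
and is even on edges, so $Q'\colon H\otimes H\to\G$ is injective. Hence $q=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:conant}, it suffices to prove the following.

\begin{proposition}
Let $g$ be arbitrary. If $x\in\h(6)$ satisfies $\tTr_1(x)=0$ and $\tTr_2(x)=0$, then
$\tTr_r(x)=0$ for all $r$.
\end{proposition}

\begin{proof}
Represent $x$ by an element $x_0\in\G^{0,0}$ without dotted edges.

{\em Step 1: the two hypotheses.} By Lemma~\ref{lem:signs} and
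Proposition~\ref{prop:kernel}(2), there are $p_1,p_2\in\G^{0,1}$, with one and two
dotted edges respectively, such that $\mu$ kills $Tx_0-\delta p_1$ and
$\frac12T^2x_0-\delta p_2$. Put $x_1=\mu p_1\in\G^{1,1}$, which has no dotted edges.
By \eqref{eq:exp}, the first condition says
\begin{equation}\label{eq:x1}
\gamma x_0+\delta x_1=0,
\end{equation}
and the second says $T\gamma x_0+\delta\mu p_2=0$. Together they give
$\delta(Tx_1-\mu p_2)=0$. By Lemma~\ref{lem:one}, $Tx_1-\mu p_2=\delta p_3$ for some
$p_3\in\G^{1,2}$, which we may take to have one dotted edge. Put
$x_2=\mu p_3\in\G^{2,2}$, which has no dotted edges. Applying $\mu$ to the last
equation gives
\begin{equation}\label{eq:x2}
\gamma x_1+\delta x_2=0 .
\end{equation}

{\em Step 2: the next obstruction vanishes.} The element $\gamma x_2\in\G^{3,2}$ has
no dotted edges, and $\delta\gamma x_2=-\gamma\delta x_2=\gamma^2x_1=0$. By
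Lemma~\ref{lem:K4},
\begin{equation}\label{eq:x3}
\gamma x_2=0 .
\end{equation}

{\em Step 3: return to trees.} Put $y_s=\exp(T)x_s\in\G^{s,s}$. By \eqref{eq:exp},
equations \eqref{eq:x1}--\eqref{eq:x3} become
\[
\mu y_0+\delta y_1=0,\qquad\mu y_1+\delta y_2=0,\qquad\mu y_2=0 .
\]
We use Proposition~\ref{prop:kernel}(1) twice. First, $y_2=\mu q_1$ for some
$q_1\in\G^{1,2}$. Then $\mu(y_1-\delta q_1)=\mu y_1+\delta y_2=0$, so
$y_1-\delta q_1=\mu q_0$ for some $q_0\in\G^{0,1}$. Finally,
\[
\mu(y_0-\delta q_0)=\mu y_0+\delta\mu q_0=\mu y_0+\delta y_1=0 .
\]
By Proposition~\ref{prop:kernel}(2), the class of $y_0$ in $C_1\cH(6)$ lies in
$B(6)$. This class is $\sum_r\Tr_r(x)$, so every $\tTr_r(x)$ is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj92}
A.~Bj\"orner.
The homology and shellability of matroids and geometric lattices.
In {\em Matroid applications}, pages 226--283. Cambridge Univ. Press, 1992.

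\bibitem{Bou}
N.~Bourbaki.
{\em Lie groups and Lie algebras, Chapters 1--3}. Springer, 1989.

\bibitem{CGP}
M.~Chan, S.~Galatius, and S.~Payne.
Topology of moduli spaces of tropical curves with marked points.
arXiv:1903.07187.

\bibitem{Con16}
J.~Conant.
Addendum to ``The Johnson cokernel and the Enomoto-Satoh invariant'': the
ES-trace detects all top-level partitions. arXiv:1610.05220, 2016.

\bibitem{CK16}
J.~Conant and M.~Kassabov.
Hopf algebras and invariants of the Johnson cokernel.
{\em Algebr. Geom. Topol.}, 16(4):2325--2363, 2016.

\bibitem{CKV13}
J.~Conant, M.~Kassabov, and K.~Vogtmann.
Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$,
$\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$.
{\em J. Topol.}, 6(1):119--153, 2013.

\bibitem{CV03}
J.~Conant and K.~Vogtmann.
On a theorem of Kontsevich.
{\em Algebr. Geom. Topol.}, 3:1167--1224, 2003.

\bibitem{ES14}
N.~Enomoto and T.~Satoh.
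New series in the Johnson cokernels of the mapping class groups of surfaces.
{\em Algebr. Geom. Topol.}, 14(2):627--669, 2014.

\bibitem{FNW23}
M.~Felder, F.~Naef, and T.~Willwacher.
Stable cohomology of graph complexes.
{\em Selecta Math. (N.S.)}, 29(2):Paper No.~23, 2023.

\bibitem{Hai97}
R.~Hain.
Infinitesimal presentations of the Torelli groups.
{\em J. Amer. Math. Soc.}, 10(3):597--651, 1997.

\bibitem{KS25}
Y.~Kuno and M.~Sato.
On the $2$-loop part of the Johnson cokernel. arXiv:2508.19041, 2025.

\bibitem{Mor93}
S.~Morita.
Abelian quotients of subgroups of the mapping class group of surfaces.
{\em Duke Math. J.}, 70(3):699--726, 1993.

\bibitem{MSS15}
S.~Morita, T.~Sakasai, and M.~Suzuki.
Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie
algebras. {\em Adv. Math.}, 282:291--334, 2015.

\bibitem{NW26}
F.~Naef and T.~Willwacher.
The Johnson homomorphism, embedding calculus and graph complexes.
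arXiv:2602.09915, 2026.

\end{thebibliography}

\end{document}
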